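# Provable parameter scaling for the linear-ramp quantum approximate optimization algorithm: Polynomial runtime for portfolio optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear-ramp quantum approximate optimization algorithm (LR-QAOA) is specified by two angles and a depth. Dehn et al. extrapolated these parameters from small subproblems, fitted a runtime $2^{0.219N}$ for portfolio optimization with up to $N=28$ assets, and asked whether the true scaling might be polynomial. We prove a polynomial bound for a market model with independent random betas and an arbitrary residual covariance matrix. With a recentred budget penalty, the instance-independent choice $\Delta_\beta\propto N^{-1}$, $\Delta_\gamma\propto N^{-2}$, $p\propto N^3\ln N$ returns the exact optimum with probability at least $0.99$. Every fixed percentile of the total depth is therefore $O(N^4\ln N)$. The main tool is a size-independent spectral gap for convex quadratic binary problems whose optimum has few cheap bit flips. It needs no symmetry, sparsity, low rank or weak coupling. The same ensemble is also easy classically, so it offers no exponential quantum advantage.

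## I. Introduction

The quantum approximate optimization algorithm (QAOA) [1] alternates $p$ cost and mixer unitaries. Its linear-ramp version [2,3] replaces the $2p$ variational angles by two slopes, $\Delta_\gamma$ and $\Delta_\beta$. What remains is to decide how the slopes and the depth should change with the problem size $N$, and what runtime results.

Dehn et al. [4] studied this numerically by extrapolating from subproblems with 4 to 10 qubits. For portfolio optimization they obtained a total depth proportional to $2^{0.219N}$, against a runtime $2^{0.323N}$ for a classical heuristic. Their extrapolation assumes power laws, for which they had no theoretical justification. They also observed a nearly constant success probability, and asked whether the median runtime is in fact polynomial. A later benchmark found no improvement in solution quality over classical solvers [5]. Simulations of a few dozen qubits cannot settle the asymptotic question.

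In this work we derive a parameter scaling that provably works at every size. It gives total depth $O(N^4\ln N)$ for a class of quadratic unconstrained binary optimization (QUBO) problems that we call regular. We then show that portfolio problems are regular with probability arbitrarily close to one, even if an adversary chooses everything except the exposures of the assets to the market factor.

The closest rigorous results concern more symmetric problems. Gap bounds are known for convex functions of the Hamming weight [6,7]. Polynomial-depth QAOA guarantees have been given for dense satisfiable random formulas, whose cost concentrates around a function of the distance to the solution [8]. Superpolynomial adiabatic speedups are known for specially constructed oracle problems [9]. In the other direction, small gaps can arise near the end of the schedule on random instances [10]. To our knowledge, no polynomial bound was known for LR-QAOA on portfolio optimization.

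We build on several earlier ideas. Expanding around a self-consistent field is the approximating-Hamiltonian method [11]. Deriving a gap from positivity and a logarithmic Sobolev inequality goes back to the theory of hypercontractive semigroups [12,13]. Isolating the optimum by random coefficients follows Beier and Vöcking [14]. Treating a Trotter step as the generator of its own adiabatic path follows Refs. [15,16].

Sec. II defines the problems. Sec. III analyzes the portfolio ensemble classically, and Sec. IV proves the gap bound and relates it to the circuit. The runtime theorems are given in Sec. V, and Sec. VI concludes.

## II. Combinatorial Optimization Problems

### A. Formulation of regular QUBO problems

Using $z_i^2=z_i$ and a rescaling, every QUBO cost function on $z\in\{0,1\}^N$ can be written as

$$F(z)=z^TQz+f\cdot z+\text{const},\qquad Q\succeq0,\quad Q_{ii}\le1. \tag{1}$$

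Then $|Q_{ij}|\le1$ and $|(Qy)_i|\le(y^TQy)^{1/2}$ for all real $y$. We use the same polynomial to define $F$ on $\mathbb R^N$. We write $|z|=\sum_iz_i$ and assume $N\ge2$.

Let $z^*$ be a minimizer, and let $w_i$ be the increase of $F$ when bit $i$ of $z^*$ is flipped. For $\kappa\ge1$ and $0<\omega\le1$, we call $F$ **$(\kappa,\omega)$-regular** if

1. $F(z)\ge F(z^*)+\omega$ for all $z\ne z^*$;
2. $\#\{i:w_i\le t\}\le\kappa t$ for all $t\ge1$;
3. $w_i\le\kappa N$ for all $i$.

In a dense problem the flip costs can spread over a range of order $N$. Condition 2 says that they do not accumulate near zero.

### B. Formulation of the portfolio problem

The task is to minimize

$$G(z)=z^T\sigma z-\mu\cdot z\qquad\text{subject to}\qquad |z|=B=\lfloor N/2\rfloor .$$

This is the problem of Ref. [4], with the risk preference absorbed into the returns $\mu$. The benchmark used there has $\mu=0$. We take the covariance matrix to be

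$$\sigma=\sigma^0+bb^T, \tag{2}$$

in units such that $\sigma_{ii}\le1$ always holds. Our assumptions are:

- The residual covariance $\sigma^0\succeq0$ and the returns, with $|\mu_i|\le N$, are arbitrary. They are fixed before $b$ is drawn.
- The betas $b_i$ are independent. Each has a density bounded by $\rho$ and supported in $[b_0,1]$, where $b_0>0$. We set $\nu=\rho/b_0\ge1$.

Diagonal $\sigma^0$ gives Sharpe's single-index model [17]. By conditioning, Eq. (2) also covers assets drawn independently from a multifactor market, provided each beta has a bounded density given the other characteristics of the asset.

Some randomness is needed. For equal betas, taking $\sigma^0$ proportional to a shifted adjacency matrix encodes the NP-complete question of whether a graph has an independent set of size $B$. Our analysis is thus a smoothed analysis [18].

We impose the budget through

$$F(z)=\frac{G(z)-\lambda(|z|-B)+A(|z|-B)^2}{A+1}. \tag{3}$$

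This has the form (1), with $Q=(\sigma+A\mathbf 1\mathbf 1^T)/(A+1)$. Up to normalization, Ref. [4] uses $\lambda=0$. A nonzero $\lambda$ moves the centre of the penalty and leaves the constrained problem unchanged. This is the standard augmented Lagrangian; see Ref. [19] for its use with QUBO solvers. It will allow $A$ to be independent of $N$.

## III. Classical optimization

Let $x$ minimize the convex function $G$ over $\{x\in[0,1]^N:|x|=B\}$. Let $\lambda^*$ be a Lagrange multiplier of the budget, and put $r_i=\partial_iG(x)-\lambda^*$. The optimality conditions give $x_i=0$ if $r_i>0$, and $x_i=1$ if $r_i<0$. Hence, for every $y\in[0,1]^N$,

$$G(y)-\lambda^*(|y|-B)=G(x)+\sum_i|r_i|\,|y_i-x_i|+(y-x)^T\sigma(y-x). \tag{4}$$

On the cube we have $|\partial_iG|\le3N$. Some $x_i$ is positive and some $x_i$ is below one, so also $|\lambda^*|\le3N$. Let $I(t)=\{i:|r_i|\le t\}$ be the set of nearly marginal assets.

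**Lemma 1.** *Let $0<\delta<1$ and $k=\lceil1000\nu/\delta\rceil$. With probability at least $1-\delta$, both of the following hold:*

*(a) $|I(m)|\le km$ for every integer $m\ge1$ and every choice of $x,\lambda^*$;*

*(b) every feasible portfolio other than the best has a value of $G$ larger by at least $1/k$.*

*Proof.* (a) The claim is trivial for $m>N/4$, so fix $m\le N/4$. For a set $S$ of $m$ assets, let $x^S$ be the least-norm minimizer of the relaxation with the additional constraints $x_i=0$, $i\in S$. It does not depend on the betas in $S$.

We first show that removing $S$ changes the gradient little. Write $d=x^S-x$ and $\vartheta=\sum_{i\in S}x_i\le m$. Outside $S$, the entries of $d$ sum to $\vartheta$. Define $d'$ to equal $d$ on $S$. Outside $S$, let it be the positive part of $d$, scaled down to have sum $\vartheta$.

Then $x+d'$ is feasible and vanishes on $S$. Moreover, $|d'_i|\le|d_i|$ for all $i$, and $\|d'\|_1\le2m$. The optimality of $x^S$ and Eq. (4) give $d^T\sigma d\le d'^T\sigma d'\le4m^2$. So the numbers $y_i=\partial_iG(x^S)$ satisfy

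$$|y_i-\partial_iG(x)|\le4m\qquad\text{for all }i. \tag{5}$$

Sort the $y_i$ with $i\notin S$ as $y_{(1)}\le y_{(2)}\le\cdots$. Let $\mathcal E_S$ be the event that, for some $l\in\{B-m,\dots,B+1\}$,

$$|y_i-y_{(l)}|\le10m\qquad\text{for all }i\in S .$$

Condition on the betas outside $S$, which fixes every $y_{(l)}$. For $i\in S$,

$$y_i=2(\sigma^0x^S)_i+2b_i\,(b\cdot x^S)-\mu_i$$

is an affine function of $b_i$ alone, with slope at least $2b_0B\ge2b_0N/3$. By independence,

$$\Pr(\mathcal E_S)\le(m+2)(30\nu m/N)^m .$$

Next we show that $\mathcal E_S$ occurs whenever $S$ is a proper subset of $I(m)$. Sort the numbers $\partial_iG(x)$, $i\notin S$, as $u_1\le u_2\le\cdots$. At most $B$ assets have $r_i<0$, and at least $B$ have $r_i\le0$. Therefore $u_{B-m}\le\lambda^*\le u_{B+1}$, and the smallest value of $|u_l-\lambda^*|$ is attained for some $l$ in the stated range. This value is at most $m$, because $I(m)\setminus S$ is nonempty. Eq. (5) also gives $|y_{(l)}-u_l|\le4m$. For $i\in S$ we obtain $|y_i-y_{(l)}|\le4m+m+m+4m$, as required.

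If $|I(m)|>km$, then at least $\binom{km}{m}\ge k^m$ of the events $\mathcal E_S$ occur. By Markov's inequality and $m+2\le3^m$, this has probability at most

$$\binom Nm(m+2)\Big(\frac{30\nu m}{kN}\Big)^m\le\Big(\frac{250\nu}{k}\Big)^m\le(\delta/4)^m .$$

The sum over $m$ is at most $\delta/3$.

(b) Consider the best feasible value with $z_i=1$ minus the best feasible value with $z_i=0$. As a function of $b_i$, this difference increases with slope at least $2b_0B$. It therefore lies in $[-1/k,1/k]$ with probability at most $3\nu/(kN)$. The best and second-best portfolios differ in some bit $i$, and for that bit they realize this difference up to sign. A union bound gives failure probability at most $3\nu/k<\delta/2$. ∎

**Lemma 2.** *Suppose (a) and (b) hold. Let $A=k^2+2$ and $|\lambda-\lambda^*|\le1$. Then the function (3) is $(\kappa,\omega)$-regular with*

$$\kappa=2k(A+1),\qquad\omega=\frac1{k(A+1)},$$

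*and its minimizer is the optimal portfolio $z^*$. Moreover, $z^*$ agrees with $x$ outside $I(k^2)$.*

*Proof.* The fractional coordinates of $x$ have $r_i=0$, so there are at most $k$ of them. Round them while preserving their sum. By Eq. (4), this raises $G$ by at most $k^2$. Thus $G(z^*)\le G(x)+k^2$, and Eq. (4) applied to $z^*$ gives

$$z_i^*=x_i\ \text{ if }|r_i|>k^2,\qquad|\partial_iG(z^*)-\partial_iG(x)|\le2k\ \text{ for all }i .$$

If $n=|z|-B\ne0$, then Eq. (4) gives

$$(A+1)F(z)\ge G(x)-|n|+An^2\ge G(z^*)+1 .$$

Together with (b), this identifies the minimizer and proves condition 1.

The flip costs are

$$(A+1)w_i=\pm(\partial_iG(z^*)-\lambda)+\sigma_{ii}+A,$$

with the plus sign if $z_i^*=0$. If $|r_i|>k^2$, the right side is at least $|r_i|-2k-1+A\ge|r_i|$. So for $t\ge1$, the inequality $w_i\le t$ implies $i\in I((A+1)t)$, and (a) gives condition 2. Finally, $(A+1)w_i\le6N+2+A$, which gives condition 3. ∎

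Lemma 2 also gives a classical algorithm: solve the relaxation and enumerate the at most $2^{k^3}$ assignments on $I(k^2)$. This takes one convex quadratic program and a number of evaluations of $G$ that is independent of $N$.

## IV. Quantum optimization

### A. Linear-ramp QAOA

Let $M=-\sum_iX_i$, and identify functions of $z$ with diagonal operators. LR-QAOA starts from $|+\rangle^{\otimes N}$ and applies, for $j=1,\dots,p$,

$$e^{-i\Delta_\beta(1-s_j)M}\,e^{-i\Delta_\gamma s_jF},\qquad s_j=\frac{j-1/2}{p}. \tag{6}$$

We denote the probability of measuring $z^*$ by $P_{\rm opt}$. As in Ref. [4], the runtime is the total depth $D$: the depth of one noiseless circuit times the median number of shots needed to find $z^*$. A layer has depth $O(N)$, so $P_{\rm opt}\ge1/2$ implies $D=O(pN)$.

Throughout this section $F$ is $(\kappa,\omega)$-regular, and $C$ denotes constants that depend only on $\kappa$ and $\omega$. Complementing bits preserves $M$ and the form (1). We may therefore assume $z^*=0$ and $F(0)=0$. Then $w_i=f_i+Q_{ii}$, so

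$$-1<f_i\le\kappa N,\qquad\#\{i:f_i\le t\}\le\kappa(t+1)\quad\text{for }t\ge0. \tag{7}$$

### B. Spectral gap

**Theorem 1.** *Let $E_0\le E_1$ be the two lowest eigenvalues of $H=F+\frac\Gamma2M$. There is an absolute constant $C_0>0$ such that, with $\eta=\exp(-C_0\kappa^{14}/\omega^4)$,*

$$E_1-E_0\ge\eta(1+\Gamma)\qquad\text{for all }\Gamma\ge0. \tag{8}$$

*Moreover, for each $\Gamma$ there is a real number $m$ such that*

$$\pm(M-m)\le C\sqrt{\frac{\ln N}{1+\Gamma}}\;(H-E_0+1+\Gamma). \tag{9}$$

The proof compares $H$ with independent qubits in suitable fields $h_i$. Up to a constant, $h\cdot z+\frac\Gamma2M$ equals

$$H_0=\sum_i\varepsilon_in_i,\qquad\varepsilon_i=\sqrt{h_i^2+\Gamma^2},\qquad n_i=1-|\phi_i\rangle\langle\phi_i| .$$

Its ground state $\phi$ is the product of the states $\phi_i=\sqrt{1-x_i}\,|0\rangle+\sqrt{x_i}\,|1\rangle$. In this section $x_i=\chi(h_i)$, where

$$\chi(h)=\frac12\Big(1-\frac h{\sqrt{h^2+\Gamma^2}}\Big).$$

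The function $\chi$ is nonincreasing, and $\chi(h)\le\Gamma^2/(4h^2)$ for $h>0$. The variance of $z_i$ in $\phi$ is $v_i=x_i(1-x_i)=\Gamma^2/(4\varepsilon_i^2)$.

We will also use a counting bound. If real numbers $y_i$ satisfy $\#\{i:y_i\le t\}\le Lt$ for all $t\ge u>0$, then

$$\sum_i\frac{u^2}{\max(u,y_i)^2}=\int_u^\infty\#\{i:y_i\le t\}\,\frac{2u^2}{t^3}\,dt\le2Lu. \tag{10}$$

#### 1. Large perturbations of independent qubits

Ordinary perturbation theory requires an interaction smaller than the gap. The following lemma allows an arbitrarily large relative bound $\Lambda$.

**Lemma 3.** *Let $\Gamma>0$ and $\Lambda\ge1$. If $V$ is diagonal and $0\le V\le\Lambda(H_0+\Gamma)$, then $H_0+V$ has spectral gap at least $\Gamma e^{-17\Lambda^2}$.*

*Proof.* Rescale so that $\Gamma=1$. We first show that every unit vector $a$ with nonnegative entries satisfies

$$\langle\phi|a\rangle\ge e^{-\langle a|H_0|a\rangle}. \tag{11}$$

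Write $\operatorname{Ent}(y^2)=\mathbb E[y^2\ln y^2]-\mathbb E[y^2]\ln\mathbb E[y^2]$. For a bit with mean $x$, the logarithmic Sobolev inequality [20, Theorem A.2] states that

$$\operatorname{Ent}(y^2)\le\frac{\ln[(1-x)/x]}{1-2x}\operatorname{Var}(y),$$

with constant $2$ at $x=1/2$. For $x=x_i$ the constant is $2\varepsilon_i\operatorname{arsinh}(h_i)/h_i\le2\varepsilon_i$.

Now take the product measure $\phi^2$ and the function $y=a/\phi$. The mean conditional variance of $y$ in coordinate $i$ is $\langle a|n_i|a\rangle$. Subadditivity of entropy therefore gives $\operatorname{Ent}(y^2)\le2\langle a|H_0|a\rangle$. Jensen's inequality gives

$$\langle\phi|a\rangle=\sum_{z:\,a(z)>0}\frac{a(z)^2}{y(z)}\ge e^{-\operatorname{Ent}(y^2)/2},$$

which proves Eq. (11).

In the rest of this proof let $H=H_0+V$, with lowest eigenvalues $E_0,E_1$. We have $0\le E_0\le\langle\phi|V|\phi\rangle\le\Lambda$, so we may assume $E_1\le2\Lambda$.

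The matrix $H$ is irreducible and has nonpositive off-diagonal entries, so its ground state is unique and positive. A real eigenvector for $E_1$ thus has the form $u-v$, where $u$ and $v$ are nonzero, nonnegative and disjointly supported. Choose its sign so that $\|u\|\le\|v\|$. Then

$$\langle u|H|u\rangle=E_1\|u\|^2+\langle u|H|v\rangle\le2\Lambda\|u\|^2,$$

and likewise for $v$. By Eq. (11), the normalized vectors $\hat u$ and $\hat v$ both have overlap at least $e^{-2\Lambda}$ with $\phi$.

Put $t=5\Lambda$ and $Z(\theta)=\langle\hat u|e^{-t(H_0+\theta V)}|\hat v\rangle$. Since $H_0$ has gap at least $1$, and $H_0-V/\Lambda\ge-1$,

$$Z(0)\ge e^{-4\Lambda}-e^{-5\Lambda}\ge e^{-5\Lambda},\qquad Z(-1/\Lambda)\le e^{5\Lambda}.$$

By the Trotter formula, $Z$ is a limit of sums of exponentials in $\theta$ with nonnegative coefficients. It is therefore log-convex, and

$$Z(1)\ge\frac{Z(0)^{\Lambda+1}}{Z(-1/\Lambda)^\Lambda}\ge e^{-15\Lambda^2}.$$

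Finally, using $E_0\ge0$ and $\|v\|\ge\|u\|$,

$$e^{-t(E_1-E_0)}\|u\|^2=\langle u|e^{-t(H-E_0)}|u-v\rangle\le(1-Z(1))\|u\|^2 .$$

Hence $E_1-E_0\ge Z(1)/t\ge e^{-17\Lambda^2}$. ∎

#### 2. Self-consistent fields

Let $\Gamma\ge\Gamma_0:=\omega^2/(100\kappa^5)$. Choose $x$ to minimize

$$F(x)-\Gamma\sum_i\sqrt{x_i(1-x_i)}$$

over $[0,1]^N$. The square roots have infinite slope at the boundary, so $x$ is an interior point. Stationarity gives $x_i=\chi(h_i)$ with $h=f+2Qx$. Expanding $F$ around $x$, we obtain the exact decomposition

$$H=\text{const}+H_0+V,\qquad V=(z-x)^TQ(z-x)\ge0 .$$

We first bound the shift of the fields. Since $\chi$ is nonincreasing,

$$\|h-f\|_\infty^2\le4x^TQx=2\sum_i(h_i-f_i)\chi(h_i)\le2\sum_i(h_i-f_i)\chi(f_i)\le2\|h-f\|_\infty\sum_i\chi(f_i).$$

With $u=\max(1,\Gamma)$, Eqs. (7) and (10) give $\sum_i\chi(f_i)\le4\kappa u$. Thus $\|h-f\|_\infty\le8\kappa u$. Using Eq. (7) again, together with $\varepsilon_i\ge\Gamma$, we find

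$$\#\{i:\varepsilon_i\le t\}\le Lt\quad\text{for all }t>0,\qquad L=10\kappa^2u/\Gamma. \tag{12}$$

In particular, the $j$th smallest $\varepsilon_i$ is at least $j/L$. Write $\mathcal N=\sum_in_i$. Eqs. (10) and (12) imply

$$\sum_iv_i\le\frac{L\Gamma}2,\qquad\mathcal N\le\frac{H_0}\Gamma,\qquad\mathcal N^2\le2LH_0,\qquad\sum_i\frac1{\varepsilon_i}\le L(1+\ln N). \tag{13}$$

We now bound $V$. Let $a_i$ be the lowering operator of qubit $i$, so that $n_i=a_i^\dagger a_i$. With a suitable choice of its sign,

$$z_i-x_i=\sqrt{v_i}\,a_i+\sqrt{v_i}\,a_i^\dagger+(1-2x_i)n_i .$$

Write $Q_{ij}=q_i\cdot q_j$ with real vectors $\|q_i\|\le1$. For a unit vector $\psi$, we have $\langle V\rangle=\|\sum_iq_i\otimes(z_i-x_i)\psi\|^2$. Let $T_1,T_2,T_3$ be the norms of the three parts of this sum. By Cauchy–Schwarz, the relation $[a_i,a_j^\dagger]=\delta_{ij}(1-2n_i)$, and $|Q_{ij}|\le1$, respectively,

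$$T_1^2\le\Big(\sum_iv_i\Big)\langle\mathcal N\rangle,\qquad T_2^2\le T_1^2+\sum_iv_i,\qquad T_3^2\le\langle\mathcal N^2\rangle .$$

Since $\langle V\rangle\le3(T_1^2+T_2^2+T_3^2)$, Eq. (13) yields

$$V\le9L(H_0+\Gamma).$$

Lemma 3 now applies with $\Lambda=9L\le9000\kappa^7/\omega^2$. As $\Gamma\ge\Gamma_0(1+\Gamma)/2$, this proves Eq. (8) for $\Gamma\ge\Gamma_0$.

#### 3. Weak transverse field

Let $0\le\Gamma\le\Gamma_0$. Call bit $i$ *stiff* if $f_i>4\kappa$, and *soft* otherwise. By Eq. (7) there are at most $5\kappa^2$ soft bits. Choose

$$h_i=f_i-2\kappa\ \text{ for stiff bits},\qquad h_i=h_0:=\frac\omega{5\kappa^2}\ \text{ for soft bits},$$

and put $V=F-h\cdot z$.

We claim that $V\ge0$. The soft bits contribute at most $\omega$ to $h\cdot z$. If $z\ne0$ has no stiff bit set, the claim follows from $F(z)\ge\omega$. Otherwise we use $Q\succeq0$ and the fact that at most $\kappa$ of the $f_i$ are negative, each exceeding $-1$:

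$$F(z)\ge\sum_{\rm stiff}f_iz_i-\kappa\ge\sum_{\rm stiff}h_iz_i+\kappa\ge h\cdot z .$$

We also have $V\le4\kappa|z|+|z|^2\le5\kappa|z|^2$.

For stiff bits $h_i\ge f_i/2$, and Eq. (10) with $u=4\kappa$ gives $\sum_{\rm stiff}f_i^{-2}\le1$. Therefore

$$|x|\le\frac{\Gamma^2}4\Big(\frac{5\kappa^2}{h_0^2}+4\Big)\le\frac{2\kappa^2\Gamma^2}{h_0^2}\le\frac{\omega^2}{200\kappa^4}.$$

The bits are independent in $\phi$, so $\langle\phi|V|\phi\rangle\le5\kappa(|x|+|x|^2)\le h_0/2$. The lowest eigenvalue of $H_0+V$ is thus at most $h_0/2$. Its second eigenvalue is at least $\min_i\varepsilon_i\ge h_0$, because $V\ge0$. This proves Eq. (8) in the remaining range.

Here too $\sum_i1/\varepsilon_i\le C\ln N$, since by Eq. (7) the $j$th smallest stiff $f_i$ is at least $j/(2\kappa)$.

#### 4. Bound on the mixer

In both ranges of $\Gamma$ we have $V\ge0$ and $\langle\phi|V|\phi\rangle\le C(1+\Gamma)$. Hence $H_0\le H-E_0+C(1+\Gamma)$.

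In any state, the reduced density matrix of qubit $i$ is within trace norm $2\langle n_i\rangle^{1/2}$ of $|\phi_i\rangle\langle\phi_i|$. With $m=\langle\phi|M|\phi\rangle$, this gives

$$|\langle M\rangle-m|\le2\sum_i\langle n_i\rangle^{1/2}\le2\Big(\sum_i\varepsilon_i^{-1}\Big)^{1/2}\langle H_0\rangle^{1/2}\le C\sqrt{\ln N}\,\langle H-E_0+1+\Gamma\rangle^{1/2}.$$

The last expectation value is at least $1+\Gamma$, and Eq. (9) follows. This completes the proof of Theorem 1. ∎

### C. From the gap to the circuit

We use an adiabatic estimate in which the derivative of the Hamiltonian is measured against the excitation energy. It is proved in the Appendix by the usual integration by parts [21].

**Lemma 4.** *Let $K(s)$, $0\le s\le1$, be a smooth Hermitian family. Suppose its lowest eigenvalue $E(s)$ is simple, with gap at least $\bar g(s)>0$, and that for some real $m(s)$*

$$\pm(K'-m)\le\theta(s)\,(K-E+\bar g).$$

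*Then evolution under $TK(s)$ takes the initial ground state to the final one, up to a phase and an error in norm of at most*

$$\frac1T\left[\frac{3\theta(0)}{\bar g(0)}+\frac{3\theta(1)}{\bar g(1)}+\int_0^1\Big(\frac{45\theta^2}{\bar g}+\frac{\|K''\|}{\bar g^2}\Big)ds\right]. \tag{14}$$

**Lemma 5.** *Let $c=\eta/(100\kappa)$, $\tau=c/N$ and $g(s)=1-s+1/N$. There is a smooth Hermitian family $K(s)$ with*

$$e^{-i\tau K(s)}=e^{-i\tau(1-s)M}e^{-i\tau sF/N},\qquad K(0)=M,\qquad K(1)=F/N,$$

*and with $\|K'\|\le4\kappa N$ and $\|K''\|\le1$. It satisfies the hypotheses of Lemma 4 with $\bar g=\eta g/2$ and*

$$\theta=CN\ \text{ for }s\le\tfrac12,\qquad\theta=C\sqrt{N\ln N/g}\ \text{ for }s>\tfrac12 .$$

*Proof.* By Eq. (7), $\|F\|\le2\kappa N^2$, and any single bit flip changes $F$ by at most $3\kappa N$. Hence $\|[M,F]\|\le3\kappa N^2$.

Consider first the linear path $K_0(s)=(1-s)M+sF/N$, with lowest eigenvalue $e(s)$. For $s>0$ it equals $(s/N)H$ at $\Gamma=2N(1-s)/s$, and

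$$g\le(s/N)(1+\Gamma)\le2g .$$

By Eq. (8) and continuity, its gap is at least $\eta g$ on $[0,1]$. We claim that, for a suitable real $m$,

$$\pm(K_0'-m)\le\theta\,(K_0-e+g), \tag{15}$$

with $\theta$ of the stated form. For $s\le1/2$ this follows from $\|K_0'\|\le3\kappa N$ and $g\ge1/2$. For $s>1/2$ it follows from $K_0'=(K_0-M)/s$ and Eq. (9), since $1+\Gamma\ge Ng$ and $H-E_0+1+\Gamma\le4N(K_0-e+g)$.

For complex $|s|\le2$, put $Y_1=-i\tau(1-s)M$ and $Y_2=-i\tau sF/N$. Then $\|Y_1\|+\|Y_2\|\le7\kappa c<1/4$. Both $e^{Y_1}e^{Y_2}$ and $e^{Y_1+Y_2}$ lie within $1/2$ of the identity, where the power series of the logarithm is analytic and 2-Lipschitz. Define

$$K(s)=\frac i\tau\log(e^{Y_1}e^{Y_2}).$$

This is Hermitian for real $s$ and has the stated endpoints. The standard estimate [22]

$$\|e^{Y_1}e^{Y_2}-e^{Y_1+Y_2}\|\le\tfrac12\|[Y_1,Y_2]\|\,e^{\|Y_1\|+\|Y_2\|}$$

gives

$$\|K(s)-K_0(s)\|\le6\kappa c\,|s(1-s)|\qquad(|s|\le2).$$

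By Cauchy's estimates, the first two derivatives of $K-K_0$ have norm at most $1$ on $[0,1]$. This gives the bounds on $K'$ and $K''$.

On $[0,1]$ we also have $\|K-K_0\|\le0.06\,\eta g$. By Weyl's inequality, $K$ has gap at least $\bar g$, and $K_0-e+g\le(3/\eta)(K-E+\bar g)$. Replacing $K_0'$ by $K'$ in Eq. (15) adds at most $1/g\le\sqrt{N/g}$ to $\theta$. Enlarging $C$ completes the proof. ∎

## V. Results and Discussion

### A. Universal parameter scaling

**Theorem 2.** *For all $\kappa\ge1$ and $0<\omega\le1$ there are constants $c,C>0$ with the following property. For every $N\ge2$ and every $(\kappa,\omega)$-regular QUBO on $N$ bits, LR-QAOA with*

$$\Delta_\beta=\frac cN,\qquad\Delta_\gamma=\frac c{N^2},\qquad p\ge CN^3\ln N \tag{16}$$

*has $P_{\rm opt}\ge0.99$.*

*Proof.* Take $c$, $\tau$ and $K$ from Lemma 5, and put $T=p\tau$. Layer $j$ of Eq. (6) is exactly $e^{-i\tau K(s_j)}$. The circuit is thus the evolution under $TK(s)$ with $K$ frozen at the midpoint of each interval of length $1/p$. By Duhamel's formula, it differs from the unfrozen evolution by at most

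$$\frac{T\sup_s\|K'\|}{4p}\le\kappa c\le0.01 .$$

Since $\int_0^1g^{-2}ds\le N$, the bracket in Eq. (14) is $O(N^2\ln N)$. The adiabatic error is therefore $O(N^3\ln N/p)$, which is at most $0.09$ if $C$ is large enough. The output is then within $0.1$ of $|z^*\rangle$, up to a phase. ∎

The parameters (16) do not depend on the instance. Any larger depth also works, including the pure power law $p\propto N^a$ for any $a>3$. Theorem 2 thus shows that algebraic parameter scaling, which Ref. [4] adopted on empirical grounds, suffices for this class.

Both angles lie below the critical values $\pi/N$ and $2\pi/(F_{\max}-F_{\min})$ given in Ref. [4], and only by constant factors when $F_{\max}-F_{\min}$ is of order $N^2$.

### B. LR-QAOA runtime scaling

**Theorem 3.** *For all $\nu\ge1$ and $0<\delta<1$ there are constants $A,c,C$ such that the following holds for every $N\ge2$ and every choice of $\sigma^0$, $\mu$ and beta densities in Sec. II B. With probability at least $1-\delta$ over the betas, LR-QAOA with the cost function (3), any $\lambda$ with $|\lambda-\lambda^*|\le1$, and the parameters (16) returns the exactly optimal portfolio with probability at least $0.99$. With $p=\lceil CN^3\ln N\rceil$, the total depth is*

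$$D=O(N^4\ln N).$$

*Proof.* By Lemmas 1 and 2, with probability at least $1-\delta$ the cost function is regular with parameters depending only on $\nu$ and $\delta$, and its minimizer is the optimal portfolio. Apply Theorem 2. ∎

The circuit uses only the single number $\lambda^*$ from the relaxation, and even this can be avoided. Run the circuit once for each integer $\lambda\in[-3N,3N]$ and keep the best feasible output. One of these values is within $1$ of $\lambda^*$. This gives total depth $O(N^5\ln N)$ with no classical optimization.

Theorem 3 bounds every fixed percentile of the runtime, including the median considered in Ref. [4]. If $\delta$ tends to zero slowly enough, it gives $D\le N^{4+o(1)}$ for a fraction $1-o(1)$ of the instances. In this model, the asymptotic exponent in $D\propto2^{\alpha N}$ is therefore $\alpha=0$.

A power law is compatible with the growth reported in Ref. [4]. Between $N=12$ and $N=28$, the fit $2^{0.219N}$ grows by a factor of about 11, roughly as much as $N^{2.9}$.

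The result has three limitations.

1. The constants are enormous: our bound on $C$ is exponential in a polynomial of $\nu/\delta$. The theorem concerns scaling and makes no prediction for the 30 DAX assets used in Ref. [4].
2. The proof needs the recentred penalty. It does not cover $\lambda=0$ with a large $A$, as used in Ref. [4].
3. By Sec. III, the classical exponent is also zero in this ensemble. An exponential fit to a particular classical heuristic would not reflect the hardness of these instances.

## VI. Conclusion

We have proved that LR-QAOA with instance-independent parameters finds exact optima of regular QUBO problems with total depth $O(N^4\ln N)$. Portfolio problems with random betas are regular with probability arbitrarily close to one, whatever their residual covariance. For this market model, the polynomial runtime suggested by Dehn et al. therefore holds, although it does not yield an exponential advantage over classical methods.

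The underlying gap bound uses convexity and a one-sided count of cheap bit flips, and holds along the whole path. It remains open whether a similar bound holds for the uncentred penalty, how far the exponent and constants can be lowered, and what happens for random weighted MaxCut, whose spin-flip symmetry excludes regularity.

## Appendix: Proof of Lemma 4

Choose a normalized ground state $\psi(s)$ with $\langle\psi|\psi'\rangle=0$. Let $R$ be the inverse of $K-E$ on $\psi^\perp$, extended by zero on $\psi$, and put $W=K'-E'$.

Since $E'=\langle\psi|K'|\psi\rangle$, we have $|E'-m|\le\theta\bar g$. Hence $\pm W\le2\theta(K-E+\bar g)$. Together with $\|R^{1/2}(K-E+\bar g)^{1/2}\|\le\sqrt2$, this gives

$$\|R^{1/2}WR^{1/2}\|\le4\theta,\qquad\|R^{1/2}W\psi\|\le3\theta\sqrt{\bar g},\qquad\|R\|\le1/\bar g. \tag{A1}$$

Differentiating the eigenvalue equation gives $\psi'=-RW\psi$. Put $\xi=R\psi'$. By Eq. (A1), $\|\psi'\|\le3\theta$ and $\|\xi\|\le3\theta/\bar g$.

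Now differentiate $(K-E)\xi=\psi'$ and $\langle\psi|\xi\rangle=0$, and use the second derivative of the eigenvalue equation. This gives

$$\xi'=-2R^2W\psi'-R^2K''\psi-RW\xi-\langle\psi'|\xi\rangle\psi .$$

By Eq. (A1), the four terms have norms at most $24\theta^2/\bar g$, $\|K''\|/\bar g^2$, $12\theta^2/\bar g$ and $9\theta^2/\bar g$, respectively.

Let $U$ solve $iU'=T(K-E)U$ with $U(0)=1$. It differs from the evolution under $TK$ only by a phase. Then

$$(U^\dagger\psi)'=U^\dagger\psi'=\frac{(U^\dagger\xi)'-U^\dagger\xi'}{iT}.$$

Integrating over $[0,1]$ bounds $\|U(1)\psi(0)-\psi(1)\|$ by Eq. (14). ∎
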